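\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Aka's theorem on property (T)]{Aka's theorem on property (T) without the congruence subgroup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka found two arithmetic spin groups with isomorphic profinite completions, only one of which has property (T). We give an elementary proof of the isomorphism. Instead of computing the completions, we map each group into the completion of the other by checking a few relations. Neither the congruence subgroup property nor the strong approximation theorem is used.
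\end{abstract}
\maketitle

\section{Introduction}
The finite quotients of a finitely generated group $\Gamma$ are recorded by its profinite completion $\wh\Gamma$. Among finitely generated residually finite groups, one calls a property \emph{profinite} when it depends only on the isomorphism type of this completion. Being abelian is an example. Kassabov asked whether Kazhdan's property (T) is another, and Aka \cite{Aka} answered as follows.

\begin{thm}\label{thm:main}
Let $\cO$ be the ring of integers of $k=\bQ(\sqrt D)$, where $D>1$ is square-free, and let $n\geq6$. The groups $\Gamma=\Spin(1,n)(\cO)$ and $\Lambda=\Spin(5,n-4)(\cO)$ have finite-index subgroups $\Gamma_0$ and $\Lambda_0$ with $\wh{\Gamma_0}\cong\wh{\Lambda_0}$, such that $\Lambda_0$ has property $(T)$ and $\Gamma_0$ does not. Hence property $(T)$ is not profinite.
\end{thm}

Aka determines both completions, up to a finite kernel, from Kneser's solution of the congruence subgroup problem for spin groups \cite{Kneser} and from strong approximation. He then compares them through Clifford algebras. Later accounts, such as \cite{KKRS} and \cite[\S3]{KK}, shorten the comparison but rest on the same two theorems. The deduction is brief once these theorems are granted, because they contain nearly all of the difficulty.

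The simplification offered here is to remove both of them, and the Clifford algebras as well. We do not reprove them: no congruence kernel is computed, or even shown to be finite. Three elementary lemmas take their place. The number theory in these lemmas consists of a unit of infinite order, finiteness of the class number, the Chinese remainder theorem, Lagrange's four-square theorem and the first facts on $p$-adic quadratic forms.

The idea is the following. Over $k$, each of the two groups has, modulo $\pm1$, a presentation whose relations are written in terms of the quadratic form alone. The two forms agree over the finite ad\`eles, so the relations of one group can be tested in a completion of the other. They hold there up to central errors, and these errors depend only on signs at the two real places. We obtain homomorphisms in both directions, inverse to each other modulo a finite group.

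This transfer of relations is, to our knowledge, new, but its ingredients have precedents. The quaternionic isometry between the forms and the treatment of property (T) are Aka's. The limit argument in Lemma~\ref{lem:adelic} adapts the one given for $\SL_2$ by Prasad and Rapinchuk \cite[5.6]{PR}; see also \cite{Ven} for a reduction of such commutation statements to $\SL_2$. The presentation and the symbols $c(s,t)$ are modelled on Steinberg's \cite{St}; compare \cite{LN}. In Lemma~\ref{lem:presentation} we prove and use a form of Hua's identity and a form of the classical theorem on relations between reflections \cite{Becken,ADW}.

The three lemmas occupy \S2, and the theorem is deduced from them in \S3.

\section{Preliminaries}
\subsection{Quadratic forms and their orthogonal groups}
Let $\bA=k\otimes\wh\bZ$ be the ring of finite ad\`eles. The letter $v$ denotes a finite place of $k$. Let $L_1$ be $k^{n-1}$ with the sum of squares as quadratic form, and let $L_2$ be obtained from it by reversing the first four signs.

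The sums of four squares in $\wh\bZ$ form a compact set containing the dense set $\bN$, so there is a quaternion over $\wh\bZ$ of norm $-1$. Multiplying the first four coordinates by it gives an isometry $L_1\otimes_k\bA\to L_2\otimes_k\bA$ which maps $\wh\cO^{\,n-1}$ onto itself. In this way we regard $L_1$ and $L_2$ as $k$-subspaces of a single quadratic module $(L_\bA,q)$. Both are dense, by the Chinese remainder theorem.

Write $q(a)=\langle a,a\rangle$. A vector $a$ is \emph{invertible} if $q(a)$ is. In that case we put $a^*=a/q(a)$ and let $\tau_a$ be the reflection $z\mapsto z-2\langle z,a\rangle a^*$. We record three facts.

\smallskip
(Q1) \emph{We have $q(L_2)=k$, and $q(L_1)$ contains every totally positive $\mu\in k$.} The first claim holds because $L_2$ is isotropic. For the second, write $\mu=r+s\sqrt D$ with $r,s\in\bQ$. As $r>|s|\sqrt D$, some $\xi\in\bQ^\times$ has $\xi^2+Ds^2/(4\xi^2)<r$. Then $\mu-(\xi+s\sqrt D/(2\xi))^2$ is a positive rational number, so $\mu$ is a sum of five squares.

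\smallskip
(Q2) \emph{A non-degenerate form of dimension at least $4$ over $k_v$ represents all of $k_v^\times$. Such a form over $k$ represents all of $k^\times$ over $\bA$.} The first claim is standard, and the second follows because, for odd $v$, a unimodular $\cO_v$-lattice of rank at least $2$ represents every unit \cite[\S\S63, 92]{OM}.

\smallskip
(Q3) \emph{Let $z_0,\dots,z_l$ have the same nonzero value of $q$ in a non-degenerate space of dimension at least $2$ over $k$ or $k_v$. Then there is $e$ with $q(e)=q(z_0)$ and all $z_i-e$ invertible.} Take $e=\tau_bz_0$. Each condition $q(z_i-\tau_bz_0)\neq0$ is Zariski open in $b$. It is non-empty, because $\tau_bz_0$ takes both values $\pm z_0$ and $q(z_i-z_0)+q(z_i+z_0)=4q(z_0)$.

\smallskip
For the rest of \S2, $L$ is either $L_1$ or $L_2$. Give $V=k\oplus L\oplus k$ the form $(\alpha,z,\beta)\mapsto q(z)-\alpha\beta$. The Eichler transformations
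\begin{align*}
x(a)(\alpha,z,\beta)&=(\alpha+2\langle z,a\rangle+q(a)\beta,\ z+\beta a,\ \beta),\\
y(a)(\alpha,z,\beta)&=(\alpha,\ z+\alpha a,\ \beta+2\langle z,a\rangle+q(a)\alpha)
\end{align*}
define homomorphisms $x,y\colon L\to\Or(V)$. Let $G$ be the group generated by their images, and let $\Delta=G\cap\GL_{n+1}(\cO)$. For invertible $a$ and $t\in k^\times$ put
$$w(a)=x(a)y(-a^*)x(a),\qquad h(t)(\alpha,z,\beta)=(t^2\alpha,z,t^{-2}\beta).$$
Substitution gives $w(a)(\alpha,z,\beta)=(q(a)\beta,\tau_az,\alpha/q(a))$, and therefore
\begin{gather}
w(a)x(b)w(a)^{-1}=y(\tau_ab/q(a)),\quad w(a)y(b)w(a)^{-1}=x(q(a)\tau_ab),\label{eq:weyl}\\
w(ta)=h(t)w(a).\label{eq:scale}
\end{gather}
In particular $h(t)\in G$. The definition of $w(a)$ gives $w(-a)=w(a)^{-1}$. Conjugating that definition by $w(a)$ gives, as a formal consequence of \eqref{eq:weyl},
\begin{equation}\label{eq:braid}
w(a)=y(-a^*)x(a)y(-a^*).
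\end{equation}
We also need the identity, familiar from $\SL_2$,
\begin{equation}\label{eq:sl2}
x(ra^*)y(sa)=y(sa/t)\,h(t)\,x(ra^*/t)\qquad(r,s\in k,\ t=1+rs\neq0).
\end{equation}
Both sides have determinant $1$, fix $a^\perp\subset L$ pointwise, and send $(1,0,0)$ to $(t^2,sta,s^2q(a))$ and $(0,0,1)$ to $(r^2/q(a),ra^*,1)$.

\subsection{A presentation}
\begin{lem}\label{lem:presentation}
The group $G$ is presented by \eqref{eq:weyl}, \eqref{eq:scale} and the relations saying that $x,y$ are homomorphisms on $L$ and $h$ is a homomorphism on $k^\times/\{\pm1\}$.
\end{lem}
\begin{proof}
Let $E$ be the group so presented, write $X,Y,W,H$ for the corresponding maps to $E$, and let $g$ lie in the kernel of $E\to G$. By \eqref{eq:scale}, $X(L)$ and $Y(L)$ generate $E$, and $W(a)=W(-a)$ is an involution. Let $\ell=k(1,0,0)$ and $\ell'=k(0,0,1)$. Every $w(a)$ exchanges these two lines. For $a\neq0$, the map $x(a)$ preserves $\ell$ but not $\ell'$, and $y(a)$ preserves $\ell'$ but not $\ell$.

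We first conjugate $g$ into the group $M$ generated by the products $W(a)W(b)$. By \eqref{eq:weyl}, $P=Y(L)M$ is a subgroup. For invertible $z$, \eqref{eq:braid} gives $X(z)P=Y(z^*)W(z)P$, and the coset $W(z)P$ does not depend on $z$. Hence
$$X(b)X(z)P=X(z+b)P,\qquad Y(b)X(z)P=X((z^*+b)^*)P$$
whenever the right sides are defined. These substitutions in $z$ are birational, so any finite sequence of them is defined at some $z\in L$. Thus $gX(z)\in X(L)P$ for some $z$, and $g$ is conjugate to an element $X(a)Y(b)m$ with $m\in M$. Its image in $G$ preserves $\ell'$ and $\ell$, so $a=b=0$.

Next suppose that $a$, $b$ and $a+b$ are invertible. Then so is $d=a^*+b^*$, since $q(d)=q(a+b)/(q(a)q(b))$. By \eqref{eq:braid},
$$X(a+b)=X(a)X(b)=Y(a^*)W(a)Y(d)W(b)Y(b^*).$$
Insert $Y(d)=X(d^*)W(d^*)X(d^*)$, move the two factors $X(d^*)$ outwards by \eqref{eq:weyl}, and apply \eqref{eq:braid} to $X(a+b)$. The result is
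$$W(a)W(d^*)W(b)\in Y(L)\,W(a+b)\,Y(L).$$
The left side exchanges $\ell$ and $\ell'$, so both factors from $Y(L)$ are trivial. Now $W(ta)^2=1$ shows that $W(a)$ inverts $H(t)$. Let $\rho(a)$ be the class of $W(a)$ modulo $H(k^\times)$ in the group generated by all the $W(a)$. It depends only on the line $ka$, and we have shown that
\begin{equation}\label{eq:hua}
\rho(a+b)=\rho(a)\,\rho(a^*+b^*)\,\rho(b).
\end{equation}

Finally we claim that $\tau_{a_l}\cdots\tau_{a_1}=1$ implies $\rho(a_l)\cdots\rho(a_1)=1$. We use induction on the dimension of a non-degenerate subspace $U\subset L$ containing all the $a_i$. If $\dim U=1$, then $l$ is even and the claim is clear. Otherwise choose an invertible $z_0\in U$, outside finitely many hyperplanes, so that the vectors $z_i=\tau_{a_i}z_{i-1}$ satisfy $z_i\neq z_{i-1}$. Choose $e\in U$ by (Q3) and put $b_i=z_i-e$ and $d_i=b_i^*-b_{i-1}^*$. As $b_i-b_{i-1}$ is a nonzero multiple of $a_i$, \eqref{eq:hua} gives $\rho(a_i)=\rho(b_i)\rho(d_i)\rho(b_{i-1})$. Since $b_l=b_0$, we get
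$$\rho(a_l)\cdots\rho(a_1)=\rho(b_0)\,\rho(d_l)\cdots\rho(d_1)\,\rho(b_0),$$
and the same identity holds for the reflections. But $\langle b_i^*,e\rangle=-\frac12$ for all $i$, so the $d_i$ lie in $U\cap e^\perp$, and the claim follows by induction.

The claim shows that $m\in H(k^\times)$. As $h$ is injective on $k^\times/\{\pm1\}$, we conclude that $g=1$.
\end{proof}

\subsection{Two lemmas on the arithmetic completion}
Since $G$ commensurates $\Delta$, the finite-index subgroups of $\Delta$ form a basis at the identity for a group topology on $G$. Following Serre \cite[1.1]{Serre}, let $\wh G$ be the completion. It is locally compact, $G$ is dense in it, and the profinite completion $\wh\Delta$ is an open subgroup. The inclusion of $G$ extends to a continuous homomorphism $p\colon\wh G\to\GL_{n+1}(\bA)$, and $\wh G=G\wh\Delta$ gives
\begin{equation}\label{eq:integral}
p^{-1}(\GL_{n+1}(\wh\cO))=\wh\Delta.
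\end{equation}
Each finite-index subgroup of $\Delta$ contains $x(N\cO^{n-1})$ and $y(N\cO^{n-1})$ for some $N\geq1$. So $x$ and $y$ extend to continuous homomorphisms $L_\bA\to\wh G$, and $w(a)\in\wh G$ is defined for every invertible $a\in L_\bA$.

\begin{lem}\label{lem:adelic}
The relations \eqref{eq:weyl} hold in $\wh G$ for all $a,b\in L_\bA$ with $a$ invertible.
\end{lem}
\begin{proof}
Fix $v$ and split $L_\bA=L_v\oplus L^v$ into its parts at $v$ and away from $v$. We first show that $x(L_v)$ commutes with $y(L^v)$. Let $u\in\cO^\times$ have infinite order, and let $\varpi\in\cO$ generate a positive power of the prime ideal of $v$. Factor
$$u^{j!}-1=r_js_j,\qquad r_j\in\cO\setminus\varpi\cO,\quad s_j\in\{1,\varpi,\varpi^2,\dots\}.$$
Along a subsequence, $(r_j,s_j)$ converges to some $(r,s)\in\wh\cO^{\,2}$. Here $r_v\neq0$ and $s$ is a unit away from $v$. Also $rs=0$, because $u^{j!}\to1$ in $\wh\cO$. So $s$ vanishes at $v$, and $r$ vanishes away from $v$. Since $h(u)^{j!}\to1$ in $\wh\Delta$, the limit of \eqref{eq:sl2} says that $x(ra^*)$ commutes with $y(sa)$ for every invertible $a\in L$. The map $a\mapsto(r_va_v^*,sa)$ is a homeomorphism of the dense open set $\{q(a_v)\neq0\}\subset L_v\oplus L^v$ onto itself, and $L$ is dense in $L_\bA$. Hence $x(L_v)$ commutes with $y(L^v)$. By the symmetry $\alpha\leftrightarrow\beta$, also $y(L_v)$ commutes with $x(L^v)$.

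By additivity and continuity in $b$, it suffices to prove \eqref{eq:weyl} for $b\in L_v$. By what we have just shown, both sides of each relation then depend only on $b$ and $a_v$, and do so continuously. They agree when $a\in L$, since for such $a$ the relations extend from $b\in L$ to $b\in L_\bA$. As $L$ is dense in $L_v$, they always agree.
\end{proof}

\begin{lem}\label{lem:signs}
There is a finite central subgroup $F$ of $\wh G$, contained in $\ker p$, such that \eqref{eq:scale} holds in $\wh G/F$ for all $t\in k^\times$ and all $a\in L_\bA$ with $q(a)\in k^\times$. If $L=L_2$, one can take $F=1$.
\end{lem}
\begin{proof}
For invertible $a\in L_\bA$ put $c(a,t)=h(t)^{-1}w(ta)w(a)^{-1}$. This lies in $\ker p$, because \eqref{eq:scale} holds for matrices over $\bA$. By Lemma~\ref{lem:adelic}, both $w(ta)w(a)^{-1}$ and $h(t)$ conjugate $x(b)$ to $x(t^2b)$ and $y(b)$ to $y(t^{-2}b)$. So $c(a,t)$ is central.

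We claim that $c(a,t)=c(a',t)$ if $q(a)=q(a')$. By continuity we may assume that $a$ and $a'$ differ at only one place $v$. Passing through a third vector given by (Q3), we may also assume that $b=a_v-a'_v$ is invertible in $L_v$. By (Q2) there is $b'\in L_v$ orthogonal to $a_v$ with $q(b')=q(b)$. As $\dim L\geq5$, the subspace $\{b,b'\}^\perp$ of $L_v$ is too large to be totally isotropic, so it contains an invertible vector $d$. Extend $b,b',d$ to ad\`elic vectors by giving them the components of $a$ away from $v$. Then $\sigma=\tau_b\tau_{b'}$ fixes $d$ and sends $a$ to $a'$. By Lemma~\ref{lem:adelic}, $m=w(b)w(b')^{-1}$ conjugates each $w(z)$ to $w(\sigma z)$. It therefore commutes with $w(td)w(d)^{-1}$, and hence with $h(t)$. So $c(a,t)=m\,c(a,t)\,m^{-1}=c(a',t)$.

We may now write $c(s,t)$ for $c(a,t)$, where $s=q(a)\in k^\times$. Let $F$ be the group generated by these elements. They satisfy
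\begin{equation}\label{eq:symbol}
c(s,tt')=c(st'^2,t)\,c(s,t'),\qquad c(s,t)=c(-st,t^{-1})^{-1}.
\end{equation}
The first identity is immediate from the definition. For the second, use (Q1) and (Q2) to choose $a\in L_2$ with $q(a)=s$ and $d\in L_\bA$ orthogonal to $a$ with $q(d)=-st$. By \eqref{eq:weyl} and \eqref{eq:braid},
$$w(d)w(a)w(d)^{-1}=y(-(ta)^*)\,x(ta)\,y(-(ta)^*)=w(ta).$$
Thus $[w(d),w(a)]=h(t)c(s,t)$. Exchanging $a$ and $d$ shows that the inverse of this commutator is $h(t^{-1})c(-st,t^{-1})$.

Since \eqref{eq:scale} holds in $G$, we have $c(s,t)=1$ whenever $s\in q(L)$. For $L=L_2$ this gives $F=1$. For $L=L_1$, (Q1) and \eqref{eq:symbol} give $c(s,t)=1$ whenever $s$ or $-st$ is totally positive. So for totally positive $\mu$ we obtain from \eqref{eq:symbol}, in turn,
\begin{align*}
c(s,\mu)&=c(s^3,-\mu/s)\,c(s,-s)=1,\\
c(s,\mu t)&=c(st^2,\mu)\,c(s,t)=c(s,t),\\
c(\mu s,t)&=c(-\mu st,t^{-1})^{-1}=c(-\mu st,(\mu t)^{-1})^{-1}=c(s,\mu t)=c(s,t).
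\end{align*}
Hence $c(s,t)$ depends only on the signs of $s$ and $t$ at the two real places, and $c(s,t)^2=c(s,t^2)=1$. It follows that $F$ is finite.
\end{proof}

\section{Comparing the completions -- proof of Theorem \ref{thm:main}}
We use two standard background results, as the earlier proofs do.
\begin{enumerate}
\item[(A)] An arithmetic subgroup of a semisimple $k$-group $\mathbf G$ is finitely generated and is a lattice in $\mathbf G(k\otimes_\bQ\bR)$. Its image under a $k$-isogeny is arithmetic \cite[Chapter 4]{PlR}.
\item[(B)] A lattice in a connected semisimple real Lie group has property (T) if and only if the Lie algebra has no simple factor isomorphic to $\mathfrak{so}(m,1)$ or $\mathfrak{su}(m,1)$ \cite[Theorems 1.7.1 and 3.5.4]{BHV}.
\end{enumerate}
Thus the finite-index subgroups of $\Gamma$ are lattices in $\Spin(1,n)(\bR)^2$ and do not have (T). Those of $\Lambda$ are lattices in $\Spin(5,n-4)(\bR)^2$ and have (T), since $n-4\geq2$. All of them are finitely generated and residually finite. It remains to compare the completions.

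Attach the index $i$ to the objects of \S2 formed with $L=L_i$. Through the isometry of \S2.1, $p_1$ and $p_2$ have a common target, with a common subgroup $\GL_{n+1}(\wh\cO)$. Let $\{i,j\}=\{1,2\}$. By Lemmas \ref{lem:adelic} and \ref{lem:signs}, the elements $x_i(a)$, $y_i(a)$ and $h_i(t)$ of $\wh G_i/F_i$, with $a\in L_j$ and $t\in k^\times$, satisfy the defining relations of $G_j$. Lemma~\ref{lem:presentation} therefore gives a homomorphism
$$G_j\to\wh G_i/F_i,\qquad x_j(a)\mapsto x_i(a),\quad y_j(a)\mapsto y_i(a).$$
Its composite with $p_i$ is $p_j$, so by \eqref{eq:integral} it maps $\Delta_j$ into the profinite group $\wh\Delta_i/F_i$. Hence it is continuous and extends to $\wh G_j$, and the displayed formulas then hold for all $a\in L_\bA$. As $F_2=1$, we have constructed
$$\wh G_1\xrightarrow{\ \phi\ }\wh G_2\longrightarrow\wh G_1/F_1.$$
The composite agrees with the quotient map on the generators of $G_1$, so $\ker\phi\subset F_1$. The image of $\phi$ contains the generators of $G_2$, and $\phi^{-1}(\wh\Delta_2)=\wh\Delta_1$ by \eqref{eq:integral}. So the compact group $\phi(\wh\Delta_1)$ contains $\Delta_2$, and
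$$\phi\colon\wh\Delta_1\to\wh\Delta_2\quad\text{is surjective with finite kernel.}$$
Any open subgroup of $\wh\Delta_1$ meeting $F_1$ trivially is thus isomorphic to an open subgroup of $\wh\Delta_2$.

To return to the spin groups, we recall why each $\Delta=\Delta_i$ is arithmetic. The group $G$ moves every nonzero vector into the plane $V_0=k\oplus0\oplus k$: make $\beta\neq0$ by some $y(a)$, then apply $x(-z/\beta)$. Since reflections generate $\Or(V)$ and $\Or(V_0)$ normalizes $G$, it follows that $G$ is normal in $\Or(V)=G\cdot\Or(V_0)$. The squares in $\Or(V_0)$ are the elements $h(t)\in G$, so $\Or(V)/G$ has exponent at most $2$. Therefore $\Delta$ has finite index in the finitely generated group $\SO(V)\cap\GL_{n+1}(\cO)$.

After multiplication by $-1$, the forms on $V_1$ and $V_2$ are equivalent over $k$ to the standard forms of signatures $(1,n)$ and $(5,n-4)$. By (A), the covering $\Spin\to\SO$ maps a suitable finite-index subgroup of $\Gamma$, not containing $-1$, isomorphically onto a finite-index subgroup of $\Delta_1$. The same holds for $\Lambda$ and $\Delta_2$. So $\wh\Gamma$ and $\wh\Lambda$ have isomorphic open subgroups $U$ and $U'$. Put $\Gamma_0=\Gamma\cap U$ and $\Lambda_0=\Lambda\cap U'$. Then $\Gamma_0$ is dense in $U$, and its finite-index subgroups have finite index in $\Gamma$, so $\wh{\Gamma_0}=U$. Likewise $\wh{\Lambda_0}=U'$, and Theorem~\ref{thm:main} is proved.\qed

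\subsection{Remarks}
The condition $D>1$ is implicit in \cite{Aka}, where two distinct real embeddings of $k$ are used. Here it supplies the unit $u$ in Lemma~\ref{lem:adelic}. The bound $n\geq6$, which is needed for $\Lambda$ to have (T), is also the bound $\dim L\geq5$ used in (Q1) and Lemma~\ref{lem:signs}, so no value of $n$ requires separate treatment.

\end{document}
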